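# A winding number proof of the bending parameterization of one-sided degenerate Kleinian surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dular showed that Kleinian surface groups with a non-degenerate top end are parameterized by the end structure of the bottom end and the bending lamination of the top of the convex core. We give a direct proof. Uniqueness follows by estimating the winding number of one plane curve in two ways, with no approximation by quasi-Fuchsian groups or by smooth surfaces. Existence follows from the double limit theorem and a short argument with quasi-geodesics.

## 1. Introduction

Let $S=S^+$ be a closed oriented surface of genus at least $2$, let $S^-$ be its mirror image, and put $\Gamma=\pi_1(S)$. Hyperbolic structures on $S\times\mathbb R$ correspond to conjugacy classes of discrete faithful representations $\rho\colon\Gamma\to\mathrm{PSL}(2,\mathbb C)$. With the algebraic topology they form the space $\mathcal{AH}(S)$. The subspace $\mathcal{AH}^+(S)$ of *one-sided degenerate* structures consists of those whose top end is geometrically finite and has no cusp.

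For $\rho\in\mathcal{AH}^+(S)$, the top end carries a conformal structure $\mathrm m^+(\rho)\in\mathcal T(S^+)$. The side of the convex core facing it is bent along a measured lamination $\mathrm b^+(\rho)\in\mathcal{ML}(S^+)$. The *end structure* of the bottom end has three parts:

- a multicurve $P\subset S^-$ of parabolics;
- a conformal structure $\mathrm m^-(\rho)$ on a union $\Sigma^-$ of components of $S^--P$;
- a union $L$ of arational ending laminations, one in each remaining component.

Bonahon and Otal [BO04] found which bending laminations occur for quasi-Fuchsian groups, and proved uniqueness for weighted multicurves. Dular and Schlenker [DS24] proved uniqueness for all laminations. Baba and Ohshika [BaO23] extended the existence result to degenerate groups. Dular then obtained the following parameterization.

**Theorem** (Dular [Dul25]). *A structure $\rho\in\mathcal{AH}^+(S)$ is determined by its bottom end structure and by $\mathrm b^+(\rho)$.*

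*More precisely, fix $P,\Sigma^-,L$ as above and write $e=P\cup L$. Let $\mathcal{AH}^+(S;e)$ be the set of one-sided degenerate structures with these data. Let $\mathcal{ML}^{\perp e}_{<\pi}$ be the set of $\mu\in\mathcal{ML}(S^+)$ whose closed leaves have weight less than $\pi$, and such that every nonzero measured lamination crosses $\mu$, crosses $e$, or meets $\Sigma^-$. Then*
$$\mathrm m^-\times\mathrm b^+\colon\mathcal{AH}^+(S;e)\longrightarrow\mathcal T(\Sigma^-)\times\mathcal{ML}^{\perp e}_{<\pi}$$
*is a homeomorphism.*

In [Dul25], injectivity comes from two successive limits. The first starts from a theorem of Chen and Schlenker on smooth convex surfaces [CS25] and gives the quasi-Fuchsian case. The second reaches degenerate groups through the strong convergence theorem of Anderson and Lecuire [AL13]. At each stage, a variant of Finney's theorem makes the fibres contractible, and real-analytic geometry reduces them to points. Properness and surjectivity rely on [AL13], [Lec25] and [BaO23].

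That method has since been adapted to geometrically finite manifolds [Dul26]. For convex co-compact manifolds there is also an approach through infinitesimal rigidity [DS26]. Neither paper treats degenerate ends.

The proof below uses none of these results. Like [Dul25], it starts from the parameterization of $\mathcal{AH}^+(S;e)$ by conformal structures, which includes the ending lamination theorem. Its other inputs are classical and are stated in Section 2.

### 1.1. Outline of the proof

The source and target are manifolds of equal dimension, and the target is connected. It therefore suffices to prove continuity (Section 3), properness (Section 4) and injectivity (Sections 5 and 6).

Properness follows the two-step plan of Bonahon–Otal and Lecuire [BO04, Lec06]: first the representations converge, then the metrics on the convex core boundary. The use of arcs with small bending as quasi-geodesics also comes from their work.

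### 1.2. Strategy of the proof of injectivity

Suppose that $\rho$ and $\rho'$ have the same image. They are conjugate by a quasi-conformal map $f$ that is conformal outside the closure of the top component $\Omega$ of the domain of discontinuity. Both $\Omega$ and $f(\Omega)$ are unions of round disks indexed by one metric tree, the dual of the bending lamination.

Suppose that a curve crossing this lamination has different lengths for $\rho$ and $\rho'$. We can then normalize $f$ so that it contracts two of these disks strongly into themselves. An inequality for trees of disks (Proposition 5.2) shows that the fixed point index of $f$ in $\Omega$ is at least $2$. But the total index in the plane is $1$, and the fixed points outside $\Omega$ count positively. Hence the lengths agree, and this forces $\rho=\rho'$.

Counting fixed points in this way is the method of He and Schramm for circle domains and circle packings [HS93]. The case of a single pair of disks goes back to Strebel. The closest precedent for Proposition 5.2 is Mishchenko's index theorem [Mis13] for finite configurations with equal overlap angles, in which clusters of nested disks play a similar role. That theorem excludes triple intersections, so it does not apply here, and our proof is different.

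### 1.3. Further directions

The index inequality concerns one component of the domain of discontinuity at a time. It may therefore help with the question, raised in [Dul25], of whether bending and ending laminations determine arbitrary non-Fuchsian Kleinian surface groups. We do not pursue this here.

## 2. Background

For $\rho\in\mathcal{AH}^+(S)$, let $\Lambda$ be the limit set. Let $\Omega$ be the component of its complement that covers the top conformal boundary. It is invariant and simply connected, and $\partial\Omega=\Lambda$. We write $X(\rho)\in\mathcal T(S^+)$ for the metric induced on the top boundary of the convex core, and $\ell_\rho$ for translation length.

### 2.1. End structures and quasi-conformal deformations

The first statement combines the realization of end invariants [Ohs11, NS12], the ending lamination theorem [BCM12] and quasi-conformal deformation theory [MT98, §7.4.2].

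**Theorem 2.1.** *The space $\mathcal{AH}^+(S;e)$ is nonempty and is a single quasi-conformal deformation space. The map $\mathrm m^-\times\mathrm m^+$ is a homeomorphism from it onto $\mathcal T(\Sigma^-)\times\mathcal T(S^+)$. If $\mathrm m^-(\rho)=\mathrm m^-(\rho')$, then $\rho$ is conjugate to $\rho'$ by a quasi-conformal map that sends $\Omega$ to $\Omega'$ and is conformal outside $\overline\Omega$.*

We also use three facts from the work of Thurston and Bonahon on ends [Thu79, Chapters 8–9], [Bon86]. Let $\rho\in\mathcal{AH}^+(S;e)$.

- **(E1)** The limit set has zero area.
- **(E2)** No pleated surface inducing $\rho$ maps a component of $e$ geodesically.
- **(E3)** For each component $L_0$ of $L$, the component of $S-P$ containing it has a sequence of distinct simple closed curves of bounded $\rho$-length whose projective limits are supported on $L_0$.

### 2.2. Lengths

Bers' inequality gives $\ell_\rho(c)\le2\ell_{\mathrm m^-(\rho)}(c)$ for closed curves $c\subset\Sigma^-$ [Ber70]. Bridgeman's inequality bounds $\ell_{X(\rho)}(\mathrm b^+(\rho))$ by a constant depending only on $S$ [Bri98].

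**Theorem 2.2** (Double limit theorem [Thu98]; in this form, [Lec20, Theorem 3.2]). *Let $\mu_n\to\mu$ and $\nu_n\to\nu$ be sequences of weighted multicurves converging in $\mathcal{ML}(S)$. Suppose that every nonzero measured lamination crosses $\mu$ or $\nu$. Then any sequence $\rho_n\in\mathcal{AH}(S)$ with $\ell_{\rho_n}(\mu_n)+\ell_{\rho_n}(\nu_n)$ bounded has a convergent subsequence.*

### 2.3. Pleated surfaces and support disks

This subsection recalls Thurston's description of the convex hull boundary; see [EM87], [KT92], [KP94] and [Dum09, §4].

**Theorem 2.3** (Thurston; see [KT92]). *Grafting is a homeomorphism from $\mathcal T(S)\times\mathcal{ML}(S)$ onto the space of marked complex projective structures on $S$. It sends $(X(\rho),\mathrm b^+(\rho))$ to $\Omega/\rho(\Gamma)$.*

The top boundary of the convex core lifts to an equivariant pleated embedding $p\colon\mathbb H^2\to\mathbb H^3$, bent along the lift $\tilde\lambda$ of $\lambda=\mathrm b^+(\rho)$. We view $\mathbb H^2$ as the plane of $\mathbb H^3$ bounded by the unit circle $\partial\mathbb D$. In the Minkowski model, points of $\mathbb H^3$ and of the sphere are future timelike and future null rays. A round disk is the set $\{\langle N,\cdot\rangle>0\}$ for a unit spacelike vector $N$. Write $N_{\mathbb D}$ for the vector of $\mathbb D$.

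Let $\mathbf T$ be the real tree dual to $\tilde\lambda$. Each $t\in\mathbf T$ has a *stratum* $Q_t\subset\mathbb H^2$. This is either a leaf or a *plaque*, the closure of one of the countably many complementary regions. An isolated leaf of weight $\theta$ is the stratum of all points of an open segment of length $\theta$.

A *support disk* is an open round disk in $\Omega$ whose boundary contains at least two points of $\Lambda$.

- **(D1)** The support disks are the disks $D_t=E_t(\mathbb D)$, $t\in\mathbf T$, where $E_t$ is a Möbius transformation agreeing with $p$ on $Q_t$. They satisfy $D_{\gamma t}=\rho(\gamma)D_t$ and $\partial D_t\cap\Lambda=E_t(\partial_\infty Q_t)$.
- **(D2)** Along an oriented segment of $\mathbf T$ parameterized by length, $E_t$ is Lipschitz. Where $Q_t$ is a leaf, let $v_t\in N_{\mathbb D}^\perp$ be its forward unit normal. There $E_t^{-1}\dot E_t$ is the infinitesimal rotation about $Q_t$ with $N_{\mathbb D}\mapsto v_t\mapsto-N_{\mathbb D}$.
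- **(D3)** There is a continuous map $\tau\colon\Omega\to\mathbf T$ whose fibre over $t$ is the convex hull of $\partial D_t\cap\Lambda$ for the Poincaré metric of $D_t$. In particular, the support disks cover $\Omega$.

Statement (D2) is the construction of the bending cocycle as a limit of products of rotations, written as a differential equation.

We call the components of $\partial D_t-\Lambda$ *gaps*. Each component of $\mathbb H^2-Q_t$ determines a gap and a component of $\mathbf T-\{t\}$. We say that the gap *faces* this component and its points.

Finally, $\lambda[x,y]$ denotes the mass of the leaves of $\tilde\lambda$ that meet the segment $[x,y]$. It satisfies the triangle inequality.

## 3. Continuity

A measured lamination that does not cross $e$ and misses $\Sigma^-$ is supported in $e$. So the filling condition in the Theorem says exactly that $\mu$ *crosses every component of $e$*. We will twice use the following remark.

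$(*)$ If $P\ne\emptyset$ and $\mu$ crosses every curve of $P$, then $\mu$ crosses every arational lamination of every component of $S-P$.

Indeed, a leaf of $\mu$ that enters such a component leaves it again by recurrence, and an essential arc crosses every arational lamination.

**Proposition 3.1.** *The map $\mathrm b^+$ is continuous on $\mathcal{AH}^+(S;e)$ and takes values in $\mathcal{ML}^{\perp e}_{<\pi}$. This set is open and connected in $\mathcal{ML}(S)$.*

*Proof.* Normalized quasi-conformal maps depend continuously on their Beltrami coefficients. Hence the projective surface $\Omega/\rho(\Gamma)$ depends continuously on the coordinates of Theorem 2.1, and Theorem 2.3 gives continuity.

A closed leaf of weight at least $\pi$ would force $\Lambda$ into a circle, and then there is no bending. A component of $e$ not crossed by $\mathrm b^+(\rho)$ would be mapped geodesically by $p$, contrary to (E2). So the values lie in $\mathcal{ML}^{\perp e}_{<\pi}$.

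Crossing is an open condition. Suppose that $\mu_n\to\mu$ and that $\mu_n$ has a closed leaf $c_n$ of weight at least $\pi$. The $c_n$ have bounded length in a fixed metric, so some curve occurs infinitely often, and it has weight at least $\pi$ in $\mu$. This proves openness.

Let $\mathcal C$ be the open cone of laminations crossing every component of $e$. If $P=\emptyset\ne L$, it contains the set of nonzero weighted multicurves. That set is dense, and it is connected because the curve complex is. In all other cases, $(*)$ shows that $\mathcal C$ is defined by $i(\mu,c)>0$ for $c\subset P$. In Dehn–Thurston coordinates [PH92] it is then a product of planes and open half-planes. So $\mathcal C$ is connected.

Join two points of $\mathcal{ML}^{\perp e}_{<\pi}$ by a path in $\mathcal C$. Weights are bounded along the path, so a small multiple of it lies in $\mathcal{ML}^{\perp e}_{<\pi}$. Radial segments connect its ends to the given points. ∎

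## 4. Properness

**Proposition 4.1.** *The map $\mathrm m^-\times\mathrm b^+$ of the Theorem is proper.*

*Proof.* Let $\rho_n\in\mathcal{AH}^+(S;e)$. Suppose that $\mathrm m^-(\rho_n)$ converges and that $\lambda_n=\mathrm b^+(\rho_n)$ converges to $\lambda\in\mathcal{ML}^{\perp e}_{<\pi}$. By Lemmas 4.2 and 4.4 below, $X_n=X(\rho_n)$ converges along a subsequence. Then $\mathrm m^+(\rho_n)$ converges by Theorem 2.3, and $\rho_n$ converges in $\mathcal{AH}^+(S;e)$ by Theorem 2.1. ∎

We keep this notation for the rest of the section, and fix a reference hyperbolic metric on $S$.

### 4.1. Algebraic convergence

**Lemma 4.2.** *A subsequence of $(\rho_n)$ converges in $\mathcal{AH}(S)$.*

*Proof.* If $e=\emptyset$, Bers' inequality bounds the length of every curve, and Theorem 2.2 applies to any filling pair of curves. Assume $e\neq\emptyset$.

We have $\ell_{\rho_n}\le\ell_{X_n}$ on curves. By Bridgeman's inequality, approximating each $\lambda_n$ gives weighted multicurves $\mu_n\to\lambda$ of bounded $\rho_n$-length.

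Let $F$ be a component of $S-P$ other than a pair of pants. We choose weighted curves $\nu_{F,n}\subset F$ of bounded $\rho_n$-length that converge to an arational measured lamination of $F$.

- If $F\subset\Sigma^-$, any sequence with such a limit works, by Bers' inequality and the convergence of $\mathrm m^-(\rho_n)$.
- Otherwise, rescale the curves given by (E3) for $\rho_n$ to unit reference length. One of them has $\rho_n$-length at most $1$ and lies within $1/n$ of the compact set of unit length measures on $L\cap F$. Take it as $\nu_{F,n}$ and pass to a subsequence.

Let $\nu$ be the limit of $\nu_n=P+\sum_F\nu_{F,n}$. The lamination $\lambda$ crosses every component of $\nu$, by $(*)$ if $P\neq\emptyset$ and by hypothesis otherwise. A nonzero measured lamination that does not cross $\nu$ is supported on components of $\nu$, so it crosses $\lambda$. Theorem 2.2 applies. ∎

### 4.2. Convergence of the induced metrics

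We start with a standard estimate on curves of small total curvature. It holds for any pleated map $p$ as in §2.3, with bending lamination $\mu$.

**Lemma 4.3.** *If $\mu[x,y]\le\theta<\pi$, then $d(p(x),p(y))\ge\cos(\theta/2)\,d(x,y)$.*

*Proof.* Approximating the bending cocycle by finite products, we may assume that $p([x,y])$ is a broken geodesic whose exterior angles sum to at most $\theta$. Split it at a point so that each half carries at most $\theta/2$ of the turning, dividing one angle if necessary. Let $\Pi$ be the plane through this point orthogonal to the corresponding direction.

The distance to $\Pi$ is convex along geodesics. So along either half, starting from $\Pi$, the angle between the curve and the gradient of this distance can increase only at corners. It therefore stays at most $\theta/2$. The two halves move away from $\Pi$ on opposite sides, at rate at least $\cos(\theta/2)$. ∎

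**Lemma 4.4.** *If $\rho_n$ converges in $\mathcal{AH}(S)$, then $(X_n)$ is bounded in $\mathcal T(S)$.*

*Proof.* Conjugate so that $\rho_n\to\rho$ as representations. Let $p_n\colon\tilde X_n\to\mathbb H^3$ be the pleated maps. Choose $\epsilon\in(0,\pi/3)$ such that the closed leaves of $\lambda$ have weight less than $\pi-3\epsilon$.

Call $x\in\tilde S$ *generic* if it lies on no leaf of $\tilde\lambda$ or of any $\tilde\lambda_n$. Generic points are dense. Choose equivariantly a point $a_n(x)\in\tilde X_n$ inside the plaque of $\tilde\lambda_n$ corresponding to $x$. For generic $x,y$,
$$\lambda_n[a_n(x),a_n(y)]=\lambda_n[x,y]\longrightarrow\lambda[x,y].$$

*Step 1: for generic $x$ there are non-commuting $g_1,g_2\in\Gamma$ with $\lambda[x,g_ix]<\epsilon$.* If every side of the plaque of $x$ covers a closed leaf, the stabilizer of the plaque is non-abelian and we are done.

Otherwise, let $l$ be a side covering a non-closed leaf, so that $l$ has no mass. Take a ball $B$ centred on $l$ such that the leaves meeting $B$ have mass less than $\epsilon$. If $gl$ meets $B$, then $\lambda[x,gx]<\epsilon$. By recurrence, the balls $g^{-1}B$ for such $g$ accumulate at both ends of $l$. If all these $g$ commuted, $l$ would be their axis and would cover a closed leaf.

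*Step 2: there are $x_n\in\tilde X_n$ with $p_n(x_n)$ bounded and $\lambda_n[a_n(x),x_n]<\epsilon$ for large $n$.* By Lemma 4.3, the two segments $[a_n(x),g_ia_n(x)]$ map to uniform quasi-geodesics. Let $x_n$ be the point on these segments whose image is closest to a base point of $\mathbb H^3$.

Suppose that $p_n(x_n)$ is unbounded. Along a subsequence, both quasi-geodesics leave every compact set, so their endpoints converge to a single point of the sphere. This point is fixed by $\rho(g_1)$ and $\rho(g_2)$. That is impossible, since $\rho$ is discrete and faithful and $g_1,g_2$ do not commute.

*Step 3.* Let $x,y$ be generic with $\lambda[x,y]<\pi-3\epsilon$. Then $\lambda_n[x_n,y_n]<\pi-\epsilon$ for large $n$, so $d(x_n,y_n)$ is bounded by Lemma 4.3.

By the choice of $\epsilon$, any two generic points are joined by a finite chain of such pairs. Join $x$ to $gx$, using $gx_n$ as the sequence attached to $gx$. We find that $d(x_n,gx_n)$ is bounded for each $g\in\Gamma$. Thus every closed curve has bounded length in $X_n$. ∎

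## 5. Positivity of the index

In this section $\rho,\rho'\in\mathcal{AH}^+(S)$ have the same bending lamination $\lambda\ne0$. Primes mark objects attached to $\rho'$ and never denote derivatives. The two structures share the tree $\mathbf T$. The equivariant orientation-preserving homeomorphism $h$ of $\partial\mathbb D$ takes $\partial_\infty Q_t$ to $\partial_\infty Q'_t$.

We assume that no $\overline{D_t}$ or $\overline{D'_t}$ contains $\infty$. Write $c_t,r_t$ and $c'_t,r'_t$ for the centres and radii, often omitting $t$.

### 5.1. Boundary loops

Let $T\subset\mathbf T$ be a *finite subtree*, that is, the convex hull of finitely many points. Let $t$ walk once around $T$ counterclockwise, along both sides of each edge, and let $\theta$ be the distance walked.

When $Q_t$ is a leaf, let $s\in\partial\mathbb D$ be its endpoint on the right of the walker. The point $s$ moves monotonically once around the circle, possibly with jumps. At each jump, stop $t$ and let $s$ run through the missing interval. The *boundary loops* of $T$ are
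$$z=E_t(s)=c+re^{i\phi},\qquad z'=E'_t(h(s))=c'+r'e^{i\phi'}.$$
They consist of limit points and of whole gaps that face no point of $T$. When finitely many leaves are involved, $z$ simply traces the boundary of a finite union of disks, pausing at each corner while the normal angle $\phi$ turns backwards.

Parameterize by $\theta+\arg s+\arg h(s)$, so that all these functions are Lipschitz. The motion of $s$ moves $z$ forward along $\partial D_t$, through an angle that we call $d\sigma$. By (D2), the motion of $t$ fixes $z$ and turns the normal clockwise at unit speed. The same holds for $z'$. So, almost everywhere,
$$dz=ire^{i\phi}d\sigma,\quad d\phi=d\sigma-d\theta,\qquad dz'=ir'e^{i\phi'}d\sigma',\quad d\phi'=d\sigma'-d\theta,\tag{1}$$
where $d\sigma,d\sigma',d\theta$ are nonnegative and not all zero.

Both $\phi$ and $\phi'$ increase by $2\pi$ in total. Indeed $\phi=\arg s+\arg\partial_sE_t(s)$, and the complex derivative $\partial_sE_t$ is continuous and nonzero on the contractible space $T\times\overline{\mathbb D}$.

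**Lemma 5.1.**

(a) *If $t_0\in T$, the loop $z$ avoids $D_{t_0}$. It winds once around each point of $D_{t_0}$ and zero times around each point outside $\overline\Omega$.*

(b) *Given $\epsilon>0$, if $T$ contains a suitable finite set, then every gap in the loop $z$ has spherical diameter less than $\epsilon$.*

*Proof.* (a) We first show that if $D_u$ meets a gap $a\subset\partial D_t$, then $a$ faces $u$. The two circles cross, so in a Möbius coordinate
$$D_t=\{0<\arg<\pi\},\qquad D_u=\{\omega<\arg<\pi+\omega\},\qquad 0<\omega<\pi .$$
The ray $\{\arg=\pi\}$ lies in $a$. By (D3), $\tau^{-1}(t)\subset\{\arg\le\pi/2\}$ and $\tau^{-1}(u)\subset\{\arg\ge\pi/2+\omega\}$. So the connected set $a\cup\{\pi/2<\arg<\pi+\omega\}\subset\Omega$ misses $\tau^{-1}(t)$ and contains $\tau^{-1}(u)$.

All such $u$ therefore lie in the component of $\mathbf T-\{t\}$ containing $\tau(a)$. This is the component faced by $a$, because by (D2) the disks near $D_t$ in that direction do meet $a$.

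Now slide $t$ to $t_0$ along $[t,t_0]$, keeping $s$ fixed. The point $E_t(s)$ stays in $\Lambda$ or in gaps not facing $t_0$. This is a homotopy in $(\overline\Omega\cap\mathbb C)-D_{t_0}$ from $z$ to the circle $\partial D_{t_0}$, which proves (a).

(b) By (a), the loop avoids any given compact subset of $\Omega$ once $T$ is large. If (b) failed, gaps of diameter at least $\epsilon$ would subconverge to an arc of $\Lambda$ on the boundary of a round disk in $\Omega$. By (D1), some stratum would contain a half-plane. This is impossible, since $S$ is closed and $\lambda\neq0$. ∎

### 5.2. The index inequality

If $z'-z$ never vanishes, its winding number around $0$ is the *index* $\operatorname{ind}(T)$. Call $t_0\in T$ a *sink* if $\overline{D'_t}\subset D_{t_0}$ for every $t\in T$ such that $\overline{D_t}$ meets $\overline{D_{t_0}}$.

**Proposition 5.2.** *Suppose that $\operatorname{ind}(T)$ is defined and that $T$ contains $k$ sinks whose disks $D_t$ are pairwise disjoint. Then $\operatorname{ind}(T)\ge k$.*

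*Proof. Step 1: cutting the tree.* The hypotheses and the index are unchanged by a small translation $b$ of the primed configuration. The disks $D_t$ and $D'_t+b$ have a common boundary point with common outer normal $e^{i\chi}$ exactly when
$$b=G(t,\chi):=c_t-c'_t+(r_t-r'_t)e^{i\chi}.$$
The map $G$ is Lipschitz. By the area formula, almost every $b$ has finitely many preimages, all with nonzero Jacobian and all outside any prescribed null set. At a preimage, the Jacobian is $\pm(r-r')\frac{d}{dt}\big(|c'+b-c|-|r'-r|\big)$.

After translating, we may therefore assume that $|c'-c|-|r'-r|$ vanishes at finitely many points of $T$, called *cuts*, with the following properties.

- Each cut is interior to an edge, and its stratum is a leaf.
- The function $|c'-c|-|r'-r|$ changes sign there, and $r\ne r'$.
- The point $q$ where the two circles are internally tangent lies in a gap of each.

The cuts divide $T$ into finite subtrees, called *pieces*. A piece is *nested* if $|c'-c|\le|r'-r|$ on it. At a cut each circle has two gaps, and the loops of each adjacent piece run through the gaps facing away from it. On these new arcs we change the correspondence $h$, keeping the endpoints, so that $z$ and $z'$ do not pass through $q$ simultaneously. Every piece now has an index.

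A nested piece has index $1$. Indeed, if for instance $D'_t\subset D_t$ throughout, then $\operatorname{Re}\big((z-z')e^{-i\phi}\big)>0$. For the same reason, the pair of full circles at a cut has index $1$. The loops of the pieces add up to the loops of $T$ together with these circles.

*Assign* each cut to the adjacent piece whose loop contains the gap of the *larger* circle through $q$. Writing $n(U)$ for the number of cuts assigned to a piece $U$, we get
$$\operatorname{ind}(T)=\sum_U\big(\operatorname{ind}(U)-n(U)\big).\tag{2}$$
We show that every term is nonnegative and that each sink gives a term equal to $1$.

*Step 2: a nested piece has $n(U)\le1$.* By symmetry, assume $D'_t\subset D_t$ on $U$. Suppose that two cuts are assigned to $U$, and parameterize the segment between them by length. Let $N,N'$ be the unit vectors of $D_t,D'_t$, and consider the Wronskian
$$W=\langle\dot N,N'\rangle-\langle N,\dot N'\rangle=2\langle\dot N,N'\rangle-\tfrac{d}{dt}\langle N,N'\rangle .$$

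For $x\in\mathbb H^2$, the number $\langle v_t,x\rangle$ is the hyperbolic sine of the signed distance from $x$ to $Q_t$. It is non-increasing in $t$, so $v$ has bounded variation. By (D2), $\dot N=Ev$ and $d\dot N=-N\,dt+E\,dv$ as measures. The primed equations hold with the same parameter $t$, because the bending measures are equal. The terms in $dt$ therefore cancel:
$$dW=\langle dv,E^{-1}N'\rangle-\langle dv',E'^{-1}N\rangle .$$

In the interior of the segment, $\langle N',\cdot\rangle$ is negative on $\partial D_t$. So the projection of $E^{-1}N'$ to $N_{\mathbb D}^\perp$ is a positive multiple of a point of $\mathbb H^2$, and $\langle dv,E^{-1}N'\rangle\le0$. Likewise $\langle N,\cdot\rangle$ is positive on $\partial D'_t$, so $\langle dv',E'^{-1}N\rangle\ge0$. Hence $W$ is non-increasing.

At the final cut, $N'=N+\xi$, where $\xi$ is a future null vector representing $q$. Since $q$ lies in the forward gap of $\partial D_t$, we have $\langle\dot N,N'\rangle=\langle Ev,\xi\rangle>0$. Moreover,
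$$\langle N,N'\rangle=\frac{r^2+r'^2-|c'-c|^2}{2rr'}$$
is at least $1$ on the segment and equals $1$ at its end, so its derivative there is at most $0$. Thus $W>0$ at the final cut. Reversing the direction gives $W<0$ at the initial cut, a contradiction.

*Step 3: any other piece has $\operatorname{ind}(U)\ge n(U)$.* Here $|c'-c|\ge|r'-r|$ and $c'\ne c$. Put $\psi=(\phi+\phi')/2$ and $\alpha=(\phi'-\phi)/2$, and define two closed curves
$$\delta_0=(c'-c)e^{-i\psi}+(r'-r)\cos\alpha,\qquad \delta=(z'-z)e^{-i\psi}=\delta_0+i(r+r')\sin\alpha .$$

The curve $\delta$ has winding number $\operatorname{ind}(U)-1$. The curve $\delta_0$ does not vanish, since $\delta_0=0$ would force $\sin\alpha=0$ and hence $\delta=0$. Its second term is no larger than its first, and $c'-c$ factors through a tree, so its winding number is $-1$. Therefore $\delta/\delta_0$ has winding number $\operatorname{ind}(U)$.

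We count the passages of $\delta/\delta_0$ through the negative real axis. Write $\delta=x+iy$ and $\delta_0=x+iy_0$. A passage occurs exactly when $x=0$ and $yy_0<0$. As $\operatorname{Im}(\delta\bar\delta_0)=x(y-y_0)$, it is a counterclockwise crossing if $xy_0$ changes from negative to positive.

Suppose first that $t$ is not a cut. From (1),
$$2\,dx=\big(y_0+(r'-r)\sin\alpha\big)\,d\sigma+\big(y_0-(r'-r)\sin\alpha\big)\,d\sigma'-2y\,d\theta .$$
When $x=0$ we have
$$y_0^2-(r'-r)^2\sin^2\alpha=|c'-c|^2-(r'-r)^2>0 .$$
So near a passage all three coefficients have the sign of $y_0$, and the passage is a counterclockwise crossing.

Suppose now that $t$ is a cut. Exchanging the two configurations does not alter $\delta/\delta_0$, so assume $r>r'$. Rotate the plane so that $c'-c=r-r'$. Then
$$x=-2(r-r')\sin(\phi/2)\sin(\phi'/2),$$
which vanishes only when $z=q$ or $z'=q$. Changing a lift of an angle by $2\pi$ only changes the signs of both $\delta$ and $\delta_0$, so there are two cases.

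- If $\phi'=0$, then $y_0=-(r-r')\sin(\phi/2)$ and $y=-2r\sin(\phi/2)$. There is no passage.
- If $\phi=0$, then $y_0=-(r-r')\sin(\phi'/2)$ and $y=2r'\sin(\phi'/2)$. There is a passage, and $xy_0$ changes from negative to positive as $\phi$ increases.

The second case occurs whenever the cut is assigned to $U$. So all passages are counterclockwise crossings, and there are at least $n(U)$ of them.

*Step 4: sinks.* A sink $t_0$ lies in a nested piece $U$ on which $D'_t\subset D_t$. On $U$, the open condition $\overline{D'_t}\subset D_{t_0}$ is equivalent to the closed condition $\overline{D_t}\cap\overline{D_{t_0}}\ne\emptyset$. It therefore holds on all of $U$.

In particular, the tangency points at the cuts of $U$ lie in $D_{t_0}$. The loop $z$ of $U$ avoids this disk by Lemma 5.1(a), so $n(U)=0$. Sinks with disjoint disks lie in different pieces, and (2) gives the result. ∎

## 6. Injectivity

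Let $\rho,\rho'\in\mathcal{AH}^+(S;e)$ have the same $\mathrm m^-$ and the same bending lamination $\lambda$. If $\lambda=0$, both are Fuchsian and are determined by $\mathrm m^-$. Assume from now on that $\lambda\ne0$, and let $f$ be the conjugacy of Theorem 2.1.

### 6.1. Comparing the support disks

**Lemma 6.1.** *For $s\in\partial_\infty Q_t$ we have $f(E_t(s))=E'_t(h(s))$.*

*Proof.* Choose orbit points $g_no\in\mathbb H^2$ tending to $s$ at bounded distance from a ray in $Q_t$. For the primed metric, the corresponding orbit points follow a ray in $Q'_t$ ending at $h(s)$. The maps $p,p'$ are equivariant and $1$-Lipschitz. So the images of a point of $\mathbb H^3$ under $\rho(g_n)$ and $\rho'(g_n)$ tend to $E_t(s)$ and $E'_t(h(s))$ respectively. Along a subsequence, each of these sequences of Möbius maps converges to the corresponding constant on the sphere minus a point. The claim follows since $f$ conjugates them. ∎

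Say that $\gamma\in\Gamma$ *crosses* $\lambda$ if its axis in $\mathbb H^2$ crosses a leaf of $\tilde\lambda$.

**Lemma 6.2.** *Suppose that $\gamma$ crosses $\lambda$, that $\rho(\gamma)$ is loxodromic with fixed points $0,\infty$, and that $f$ fixes $0$ and $\infty$. Put $\beta=\ell_{\rho'}(\gamma)/\ell_\rho(\gamma)$. Then no $\overline{D_t}$ or $\overline{D'_t}$ contains $0$ or $\infty$, and there is a constant $C$ such that*
$$C^{-1}|z|^\beta\le|z'|\le C|z|^\beta$$
*whenever $z'=f(z)$, or $(z,z')\in\overline{D_t}\times\overline{D'_t}$ for some $t$.*

*Proof.* The function $|f(z)|/|z|^\beta$ is continuous and positive on the torus $\mathbb C^*/\langle\rho(\gamma)\rangle$. This settles the case $z'=f(z)$.

We claim that $\sup_{D_t}|z|/\inf_{D_t}|z|$ is bounded independently of $t$. Otherwise, rescaling by powers of $\rho(\gamma)$ and taking a limit gives a round disk in $\Omega$ with $0$ and $\infty$ on its boundary. By (D1), the axis of $\rho(\gamma)$ then lies in the image of one stratum, so $\gamma$ does not cross $\lambda$. The same bound holds for the disks $D'_t$. Finally, by Lemma 6.1, $f$ sends some point of $\partial D_t$ to a point of $\partial D'_t$. ∎

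### 6.2. Equality of lengths

**Proposition 6.3.** *If $\gamma$ crosses $\lambda$, then $\ell_\rho(\gamma)=\ell_{\rho'}(\gamma)$.*

*Proof.* The two representations have the same parabolics, so we may normalize as in Lemma 6.2. Suppose that $\beta\neq1$. Exchanging $\rho$ and $\rho'$ if necessary, we have $\beta>1$.

*Step 1: creating two sinks.* Choose $\eta\in\Gamma$ not commuting with $\gamma$, and put $\zeta_0=0$ and $\zeta_1=\rho(\eta)(0)\in\mathbb C^*$. By Lemma 6.2 and equivariance,
$$|z'-f(\zeta_j)|=O\big(|z-\zeta_j|^\beta\big)\quad\text{for }(z,z')\in\overline{D_t}\times\overline{D'_t}\text{ with }z\text{ near }\zeta_j,$$
uniformly in $t$.

Apply powers of $\rho(\gamma)$, and then $\rho(\eta)$, to one support disk. This gives arbitrarily small disjoint disks $D_{t_0},D_{t_1}$, with $D_{t_j}$ at distance $O(r_{t_j})$ from $\zeta_j$. Let $A$ be the complex affine map sending $f(\zeta_j)$ to $c_{t_j}$ for $j=0,1$. It remains bounded as the disks shrink. So if $\overline{D_t}$ meets $\overline{D_{t_j}}$, then $A(\overline{D'_t})$ lies within $O(r_{t_j}^\beta)$ of $c_{t_j}$.

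Fix the disks so small that this distance is less than $r_{t_j}/2$. Replace $f$ by $A\circ f$ and conjugate $\rho'$ accordingly. Then $t_0$ and $t_1$ are sinks of every finite subtree containing them. They remain so after a small translation of $f$.

*Step 2: removing fixed points from $\Lambda\cap\mathbb C$.* Put $g(z)=f(z)-z$. Since $f$ is quasi-conformal and fixes $\infty$, there is a constant $C_1$ such that every square $B$ satisfies
$$(\operatorname{diam}g(B))^2\le C_1\big(\operatorname{area}B+\operatorname{area}f(B)\big).$$
Sum this over the squares of a fine grid that meet a given compact part of $\Lambda\cap\mathbb C$. By (E1) for $\rho$ and $\rho'$, the sum tends to $0$ with the mesh. So $g(\Lambda\cap\mathbb C)$ has zero area.

After a small translation of $f$, the set $Z$ of zeros of $g$ in $\mathbb C$ therefore misses $\Lambda$. The estimates of Lemma 6.2 still hold for large $|z|$. In particular, $Z$ is compact and $g$ has winding number $1$ on large circles. Outside $\overline\Omega$ the map $g$ is holomorphic, so it has finitely many zeros there, each of positive index.

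*Step 3: computing the index.* Fix $w\in\Omega$. Take a finite subtree $T$ containing $t_0$ and $t_1$, so large that its disks $D_t$ cover $(Z\cap\Omega)\cup\{w\}$ and its disks $D'_t$ cover $f(w)$.

By Lemma 5.1(a), the loop $z$ is homologous in $\mathbb C-Z$ to a large circle minus small circles around the points of $Z-\overline\Omega$. Hence $f(z)-z$ has winding number at most $1$ along the loop.

To compare this with $\operatorname{ind}(T)$, set
$$\Psi(z,z')=\frac{z'-z}{z'-f(w)} .$$
Since $\beta>1$, there is $R$, independent of $T$, such that $\Psi(z,z')$ and $\Psi(z,f(z))$ lie within $1/2$ of $1$ wherever $|z|\ge R$ on the loop.

Where $|z|\le R$, use Lemma 6.1 and Lemma 5.1(b) for both structures. For $T$ large, $(z,z')$ and $(z,f(z))$ are both uniformly close to a point $(\xi,f(\xi))$ with $\xi\in\Lambda$ and $|\xi|\le R+1$. At such points $\Psi$ is continuous and bounded away from $0$.

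So for large $T$ the straight homotopy from $\Psi(z,z')$ to $\Psi(z,f(z))$ avoids $0$. In particular, $\operatorname{ind}(T)$ is defined. Both denominators have winding number $1$, by Lemma 5.1(a) and because $f$ preserves orientation. The numerators therefore have equal winding numbers, and $\operatorname{ind}(T)\le1$. But Proposition 5.2 gives $\operatorname{ind}(T)\ge2$, a contradiction. ∎

### 6.3. Conclusion

It remains to pass from lengths to representations. We use the familiar recovery of cross-ratios from lengths (compare [Kim01]), taking care to use only elements that cross $\lambda$.

**Proposition 6.4.** *The representations $\rho$ and $\rho'$ are conjugate in $\mathrm{PSL}(2,\mathbb C)$.*

*Proof.* Let $\gamma$ represent a filling curve, so that it crosses $\lambda$ and is loxodromic. Normalize so that $\rho(\gamma)$ and $\rho'(\gamma)$ both repel from $0$ and attract to $\infty$. For $\eta\in\Gamma$, let $a(\eta)$ be the modulus of the upper left entry of $\rho(\eta)$. It is nonzero, because no element of the group sends $\infty$ to $0$. As $n\to\infty$, the trace gives
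$$\ell_\rho(\gamma^n\eta)=n\,\ell_\rho(\gamma)+2\log a(\eta)+o(1).$$

The axes of $\gamma^n\eta$ in $\mathbb H^2$ converge to a geodesic ending at the attracting point of $\gamma$, and any such geodesic crosses $\tilde\lambda$. So $\gamma^n\eta$ crosses $\lambda$ for large $n$. Proposition 6.3 now gives $a(\eta)=a'(\eta)$ for all $\eta$.

Matrix multiplication shows that
$$\frac{a(\eta_1\eta_2)}{a(\eta_1)\,a(\eta_2)}=\Big|1-\frac xy\Big|,\qquad x=\rho(\eta_1)^{-1}(0),\quad y=\rho(\eta_2)(\infty).$$
Orbits are dense in $\Lambda$. Hence, for distinct $x,y\in\Lambda\cap\mathbb C^*$,
$$\frac{|f(x)-f(y)|}{|x-y|}=\frac{|f(y)|}{|y|}.$$
The left side is symmetric in $x$ and $y$, so this ratio is constant. Thus $f$ agrees on $\Lambda$ with a Euclidean similarity $J$, which conjugates $\rho$ to $\rho'$.

Suppose that $J$ reverses orientation. Then $J^{-1}f$ reverses orientation and commutes with $\rho(\Gamma)$. It cannot preserve $\Omega$, since it would induce an orientation-reversing map of $S$ homotopic to the identity. So there is a second invariant component, and $\rho$ is quasi-Fuchsian. The map $J^{-1}f$ sends that component anti-conformally and equivariantly onto $\Omega$. This makes $\rho$ Fuchsian, contrary to $\lambda\ne0$. ∎

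*Proof of the Theorem.* By Theorem 2.1 and Proposition 3.1, the map $\mathrm m^-\times\mathrm b^+$ is a continuous map between nonempty manifolds of the same dimension, and its target is connected. It is injective by Proposition 6.4, hence an open embedding by invariance of domain. Its image is closed by Proposition 4.1, so it is a homeomorphism. Every one-sided degenerate structure lies in some $\mathcal{AH}^+(S;e)$, and the first assertion follows. ∎
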